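# Overscreening by side groups: emissive conjugated polymers with arbitrarily small optical gaps in the long chain limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that site-substitution can give a polyacetylene chain an emissive ordering of excited states, however strong its Hubbard repulsion, while making its optical gap as small as desired. A six-atom donor–acceptor side group, with the same repulsion on every atom, reverses the sign of the effective Hubbard interaction and leaves the bond alternation unchanged. The dipole-allowed $1B_u$ then lies below the $2A_g$ and also below the lowest triplet. The proof treats the full many-electron Hamiltonian, and its error bounds are independent of chain length.

---

Whether a conjugated polymer luminesces depends largely on the order of its lowest excited states. In trans-polyacetylene (t-PA), electron correlations place the two-photon $2A_g$ below the optical $1B_u$, and emission is quenched [1]. A larger effective bond alternation reverses this order, but it also widens the optical gap [2]. In this Letter we prove that, within the Hubbard model, the emissive order is compatible with an arbitrarily small gap on any dimerized backbone.

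Shukla and Mazumdar [3] proposed attaching a conjugated side group to each backbone carbon, in order to reduce the effective repulsion $U_{\rm eff}$. Their evidence for the reversed order was a truncated configuration interaction calculation with four backbone carbons, later refined in Ref. [4]. Hubbard model studies followed, in an exciton basis for up to five repeat units [5] and by the density matrix renormalization group for up to twelve [6]. They found that side groups raise the critical repulsion at which the $2A_g$ drops below the $1B_u$, by about 0.5–1 eV for ethylene groups and by more for electron-attracting groups. These results are numerical, concern finite oligomers, and give the emissive order only below a critical repulsion. They do not settle whether the order survives in the long chain limit, or how small the gap of an emissive chain can be.

We answer both questions by making $U_{\rm eff}$ *negative*. Attraction induced by side chains was proposed by Little as a route to superconductivity [7], and pair binding in repulsive Hubbard clusters is known [8]. Here we construct a side group for which the effect can be derived explicitly, and we control the resulting polymer at all large lengths. The polymer also has a singlet below its lowest triplet, a property sought in molecular emitters [9].

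We consider a ring of $2N$ units, with $N$ even and seven electrons per unit. Each unit consists of a backbone atom 0 and side atoms 1–6:

```
    5       6        5: acceptor,  6: donor
     \     /
      3   4
       \ /
        2
        |
        1
        |
   ...--0--...       backbone
```

The Hamiltonian is

$$H=\sum_{j=1}^{2N}h_j-t\sum_j[1-(-1)^j\delta]\,B_{j0;\,j+1,0},\tag{1a}$$

$$\begin{aligned}h={}&U\sum_{i=0}^{6}(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+\epsilon\,(n_5-n_6)-t_\perp(B_{01}+\tan\phi\,B_{12})\\&-t_1(B_{23}+B_{24})-t_2(B_{35}+B_{46}),\end{aligned}\tag{1b}$$

where $B_{ik}=\sum_\sigma(c^\dagger_{i\sigma}c_{k\sigma}+{\rm h.c.})$. Light polarized along the chain couples to the backbone current

$$\mathcal J=it\sum_{j,\sigma}\ell_j[1-(-1)^j\delta]\,(c^\dagger_{j+1,0\sigma}c_{j0\sigma}-{\rm h.c.}),$$

where the projected bond lengths $\ell_j$ alternate between fixed positive values $\ell_1,\ell_2$. The labels $A_g$ and $B_u$ denote singlets of zero momentum that are even and odd under the inversion $j\to-1-j$. Energies and quantum numbers are measured from the ground state $1A_g$. We write $E(T)$ for the lowest triplet energy at any momentum.

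Our result is the following. *Fix any $t>0$, $U>0$ and $0<\delta<1$. For every sufficiently small $\lambda>0$ and every $E_*>0$, there are side-group parameters and a renormalized hopping $\tau>0$ such that, for all sufficiently large even $N$, the ground state is a nondegenerate singlet and*

$$E(1B_u)=4\delta\tau\,[1+O(\lambda^2)]<E_*,\tag{2a}$$

$$E(2A_g)-E(1B_u)=E_b+O(\lambda^3\tau),\qquad E_b=\frac{\delta\,\lambda^2\tau}{8(1-\delta^2)},\tag{2b}$$

$$E(T)-E(1B_u)=E_b+O(\lambda^3\tau),\tag{2c}$$

$$|\langle1B_u|\mathcal J|1A_g\rangle|^2\ge c\,\lambda\tau^2N.\tag{2d}$$

*Moreover, no excited state, at any momentum, lies below $E(1B_u)-C\lambda^3\tau$.* Here and below $c$, $C$ and the constants in $O(\cdot)$ are independent of $N$, $\lambda$ and $E_*$. The t-PA values $t=2.4$ eV, $U=11.13$ eV, $\delta=0.07$ are included.

We first show that the side group overscreens the repulsion. We then construct a unitary transformation, convergent at every chain length, that reduces the low-lying spectrum to an electron–hole problem. Finally, we solve that problem and bound the transition moment. The parameters are chosen in the order $t_1,t_2,\lambda,\phi,\epsilon,t_\perp$, and $N$ is taken large last.

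We begin with the two $t_\perp$ bonds. Suppressing spin, define

$$g=\cos\phi\,c_0+\sin\phi\,c_2,\qquad \hat c=\cos\phi\,c_2-\sin\phi\,c_0 .$$

These bonds couple $c_1$ to $g$ alone. Up to a constant they contribute $\omega_dN_d$, where $\omega_d=t_\perp/\cos\phi$ and $N_d$ counts holes in $(c_1+g)/\sqrt2$ and electrons in $(c_1-g)/\sqrt2$. We call these excitations $d$ modes. The rest of $H$ is independent of $t_\perp$.

In the $d$ vacuum, $n_{0\sigma}-\frac12$ averages to $\sin^2\phi\,(\hat n_\sigma-\frac12)$, $n_{2\sigma}-\frac12$ averages to $\cos^2\phi\,(\hat n_\sigma-\frac12)$, and $n_{1\sigma}-\frac12$ averages to zero. The terms of $H$ without $d$ operators therefore describe five-site clusters 5–3–$\hat c$–4–6, joined through $\hat c$ by hoppings $t'(1\pm\delta)$, with $t'=t\sin^2\phi$. The cluster Hamiltonian $h'$ has inner hopping $t_1\cos\phi$, central repulsion $U(\sin^4\phi+\cos^4\phi)$, and its other parameters as in Eq. (1b). It is invariant under charge conjugation combined with $3\leftrightarrow4$, $5\leftrightarrow6$.

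To find the cluster levels we set $\phi=0$, $t_2\ll t_1\ll U$ and $\epsilon=U/2+O(t_2^2/U)$. Atoms 3, 2, 4 then form a three-site Heisenberg chain. Its ground doublet is $(|{\uparrow\uparrow\downarrow}\rangle-2|{\uparrow\downarrow\uparrow}\rangle+|{\downarrow\uparrow\uparrow}\rangle)/\sqrt6$ and the spin-reversed state. Within this doublet, whose spin we call $\mathbf S$, we have $\mathbf S_3=\mathbf S_4=\frac23\mathbf S$ and $\mathbf S_2\cdot\mathbf S_3=-\frac12$. At low energy the acceptor holds at most one electron and the donor at most one hole; we call these carriers.

Now apply second-order degenerate perturbation theory in $t_2$. An empty acceptor gains the energy $2t_2^2/U$. A singly occupied acceptor gains nothing in a triplet with atom 3, and in a singlet it gains

$$2t_2^2\left(\frac2U+\frac{2}{3U}\right)=\frac{16t_2^2}{3U}.$$

The donor behaves in the same way by symmetry. Terms involving both donor and acceptor require charge transfer between atoms 3 and 4, and vanish as $t_1/U\to0$. Hence, up to a constant,

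$$h'\to y\,(n_5+2-n_6)+J\,\mathbf S\cdot(\mathbf S_5+\mathbf S_6),\qquad J=\frac{32t_2^2}{9U},\quad y=\epsilon-\frac U2+\frac{2t_2^2}{3U}.\tag{3}$$

The corrections, divided by $J$, vanish as $t_2\to0$ and then $t_1\to0$. Table I lists all eighteen states of Eq. (3).

**Table I.** Levels of Eq. (3). The first two rows form the low-energy quartet.

| Carriers | Charge | Spin | Energy | At $y=3J/4$ |
|---|---|---|---|---|
| 0 | 0 | 1/2 | $0$ | $0$ |
| 1 | $\pm1$ | 0 | $y-3J/4$ | $0$ |
| 1 | $\pm1$ | 1 | $y+J/4$ | $J$ |
| 2 | 0 | 1/2 | $2y-J$ | $J/2$ |
| 2 | 0 | 1/2 | $2y$ | $3J/2$ |
| 2 | 0 | 3/2 | $2y+J/2$ | $2J$ |

Near $y=3J/4$ the lowest states are a neutral doublet $|\sigma\rangle$ and two singlets $|\pm\rangle$, with one electron more or fewer. The singlets are exactly degenerate by symmetry. These are the four states of a single Hubbard site with

$$U_{\rm eff}\equiv u=E_++E_--2E_\sigma\simeq2(y-3J/4),\tag{4}$$

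which changes sign as $\epsilon$ is varied. The reason is that one carrier can form a singlet with $\mathbf S$ and gain $3J/4$, whereas two carriers must share $\mathbf S$ and together gain only $J$.

We must also check that an electron can enter this quartet through $\hat c$. To first order in $t_2$, the part of $c^\dagger_{2\sigma}$ that fills the acceptor is $t_2\sum_{\sigma'}c^\dagger_{5\sigma'}G_{\sigma'\sigma}$, with

$$G_{\sigma'\sigma}=c_{3\sigma'}\,\mathcal R\,c^\dagger_{2\sigma}-c^\dagger_{2\sigma}\,\mathcal R\,c_{3\sigma'}$$

projected on the doublet. Here $\mathcal R$ is the resolvent of atoms 3, 2, 4 at their ground-state energy.

To first order in $t_1$, only the hop $2\to3$ contributes to $G$. Its energy denominators give $4/U^2$ if it occurs between the two operators, and $2/U^2$ if it occurs before or after both. On a singly occupied atom, $c^\dagger c$ and $cc^\dagger$ are the spin matrices $\frac12\pm s_i$, with $s_i=\mathbf S_i\cdot\boldsymbol\sigma$. The first term of $G$ is thus

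$$\frac{t_1}{U^2}\Big[4(\tfrac12-s_3)(\tfrac12-s_2)-2(\tfrac12-s_3)(\tfrac12+s_2)-2(\tfrac12+s_3)(\tfrac12-s_2)\Big].$$

The second term, including its sign, follows from $s_i\to-s_i$. Their sum is $16t_1s_3s_2/U^2$. Since $\mathbf S_3\times\mathbf S_2$ vanishes within the doublet, $G=-8t_1/U^2$, and

$$z\equiv|\langle+|\hat c^\dagger_\uparrow|{\downarrow}\rangle|=4\sqrt2\,\frac{t_1t_2}{U^2}\,[1+o(1)].\tag{5}$$

By symmetry, the matrix element between $|-\rangle$ and $|\sigma\rangle$ has exactly the same modulus. With suitable phases, the projection of $\hat c_\sigma$ on the quartet is therefore $zf_\sigma$, where $f_\sigma$ is a canonical fermion.

We now fix $t_1$ and $t_2$ small enough for Eqs. (3) and (5) to be accurate. By continuity, for $|y-3J/4|\le J/16$ and all small $\phi$:

(i) all other cluster states lie at least $\Delta=J/4$ above the quartet;

(ii) $z$ is bounded below by a positive constant;

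(iii) $u$ takes every value in $[-J/10,J/10]$.

Set $\tau=z^2t\sin^2\phi$. Given $\lambda$, we take $\phi$ so small that $\tau\ll E_*$ and $\tau/\Delta\ll\lambda^3$. By the intermediate value theorem we can then choose $\epsilon$ so that $u=-\lambda\tau$ exactly. From now on $\tau$ is the unit of energy.

The projection of $H$ on the quartets is the attractive Hubbard chain

$$H_f=-\sum_{j,\sigma}[1-(-1)^j\delta]\,(f^\dagger_{j\sigma}f_{j+1,\sigma}+{\rm h.c.})+uV,\qquad V=\sum_j(n^f_{j\uparrow}-\tfrac12)(n^f_{j\downarrow}-\tfrac12).\tag{6}$$

A projection alone proves nothing about a long chain, because the discarded terms have norm proportional to $N$. We therefore keep all of them.

To do so we represent the higher cluster states by auxiliary fermions [10], which we call $b$ modes. The quartet is identified with the four $f$ states in the $b$ vacuum. Each higher eigenstate $\alpha$ is identified with $b_\alpha^\dagger|-\rangle$ if its electron number is odd, and with $b_\alpha^\dagger b_0^\dagger|-\rangle$ if it is even. The $b_\alpha$ carry the corresponding spin and charge, and $b_0$ is a neutral singlet.

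Give $b_0$ the energy $\Delta/2$. The energies of the $b_\alpha$ can then be chosen, all at least $\omega_b=\Delta/2$, so that $\sum_jh'_j$ coincides on physical states with $uV+H_b$, up to a constant. Here $H_b$ is quadratic and diagonal. The cluster operators in the remaining terms are extended by zero on unphysical states, and we obtain

$$H=H_f+H_b+\omega_dN_d+W_b+W_d.\tag{7}$$

Every term of $W_d$ contains a $d$ operator. The part $W_b$ comes from the backbone hopping, and its terms contain $b$ but no $d$ operators. Its coefficients are $O(1)$, because $t'=1/z^2$. The projector $p_j$ on the physical states of cluster $j$ commutes with $H$.

Next we diagonalize the hopping in Eq. (6). Multiply all fermion operators in cell $x$ by $(-1)^x$, and let $f_x$, $f'_x$ denote its sites $2x-1$, $2x$. The hopping becomes $-\sum_k\eta(k)e^{i\theta(k)}f_k^\dagger f'_k+{\rm h.c.}$, where

$$\eta\,e^{i\theta}=(1+\delta)-(1-\delta)e^{-ik},\qquad \eta(k)^2=m^2+4(1-\delta^2)\sin^2\frac k2,\qquad m=2\delta.$$

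The conduction and valence operators are $e_k=(f_k-e^{i\theta}f'_k)/\sqrt2$ and $v_k=(f_k+e^{i\theta}f'_k)/\sqrt2$. We call the Wannier electrons $e_x^\dagger$ and holes $v_x$ the $f$ modes, and set $\omega_f=m$. The Fourier coefficients of $e^{i\theta}$ are absolutely summable, because it is analytic.

Expanding $\eta$ in powers of $\cos k$ shows that its off-diagonal Wannier elements are nonpositive. The matrix $e^{-r\eta}$ therefore has nonnegative entries, and

$$\sum_{x'}|(e^{-r\eta})_{x'x}|=e^{-rm}\qquad(r\ge0).\tag{8}$$

Let $H_0$ be the free Hamiltonian of all $f$, $b$ and $d$ modes, and let $|0\rangle$ be its zero-energy vacuum.

We now remove all terms that excite this vacuum. Stability of the gap itself under weak interactions is known [11], but we need the order of nearly degenerate levels, in a problem with three energy scales. We use a flow equation of the ground-state type introduced by Fischer, Duffe and Uhrig [12]. We control it with exponentially weighted norms of the kind used in Ref. [13].

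Every operator is a unique sum $\Phi=\sum_M\Phi_MM$ of monomials. A monomial is a product, over $|M|$ distinct modes $i$, of one factor $a_i^\dagger$, $a_i$ or $n_i$. We call it *mixed* if it contains both a creation and an annihilation operator, with $n_i$ counting as both. Other nonconstant monomials are *pure*. A monomial is *two-sided* in a class $\nu\in\{f,b,d\}$ if it contains both a creation and an annihilation operator of that class.

Set $w_M=m/\omega_\nu$ for the highest-energy class in which $M$ is two-sided, and $w_M=1$ if there is none. For translation-invariant operators of even fermion parity, define

$$\|\Phi\|_\kappa=\frac1N\sum_Mw_M\,e^{\kappa|M|}|\Phi_M|,\qquad \|S\|^*_\kappa=\frac1N\sum_M\Big(\sum_{i\in M}\frac{\omega_i}{m}\Big)e^{\kappa|M|}|S_M|,\tag{9}$$

where $\omega_i$ is the energy $\omega_\nu$ of the class of $i$. The *unweighted* norms are those with every $\omega_\nu$ replaced by $m$. For $\kappa\ge1$, both versions satisfy

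$$\|[S,\Phi]\|_\kappa\le2\,\|S\|^*_\kappa\;\partial_\kappa\|\Phi\|_\kappa.\tag{10}$$

To prove this, note that disjoint even monomials commute. The sum $\sum_M e^{\kappa|M|}|\Phi_M|$ is submultiplicative, since the only single-mode product with two terms is $aa^\dagger=1-n$, and $1+e^\kappa\le e^{2\kappa}$. Translation invariance gives, for each mode $i$,

$$\sum_{M\ni i}e^{\kappa|M|}|S_M|\le\frac m{\omega_i}\|S\|^*_\kappa .$$

Fix a monomial $M'$ of $\Phi$, with weight $m/\omega_\nu$. If $M$ shares a mode of class $\nu$ with $M'$, count it through that mode; the last inequality then supplies the factor $m/\omega_\nu$. Otherwise the product has weight at most $m/\omega_\nu$, and we count $M$ through any shared mode. Summing over the $|M'|$ modes gives Eq. (10).

It follows that along any flow $d\Phi/d\gamma=[S,\Phi]$, the norm $\|\Phi\|_\kappa$ does not increase if we let $d\kappa/d\gamma=-2\|S\|^*_\kappa$. Since $\partial_\kappa\|\Phi\|_{\kappa-1}\le\|\Phi\|_\kappa$, the change in $\Phi$ is $O(\|\Phi\|\int\|S\|^*d\gamma)$ after $\kappa$ is lowered by one more unit. We lower $\kappa$ only finitely often, so we start from a large fixed value and omit the index. All terms of Eq. (7) have norms bounded independently of $N$.

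Two further bounds will be needed. For Hermitian mixed $D$, and for any $\Phi$,

$$\pm D\le\frac{\|D\|}{m}H_0,\qquad \big\|(\Phi-\langle0|\Phi|0\rangle)|0\rangle\big\|\le\sqrt N\,\|\Phi\|.\tag{11}$$

For the first, write each monomial as $a_i^\dagger M'a_l$ with $M'$ of operator norm at most one. When $w_M<1$, choose $i$ and $l$ in the class that fixes $w_M$. The expectation value of the monomial is at most $\frac12\langle n_i+n_l\rangle$ in modulus, and summing gives $\|D\|\sum_i\omega_i\langle n_i\rangle/m$. For the second bound, the pure creation coefficients satisfy $\max|\Phi_M|\le\|\Phi\|$ and $\sum|\Phi_M|\le N\|\Phi\|$.

Two Schrieffer–Wolff rotations [14] prepare the Hamiltonian for the flow. Write $H=A+W$ with $A=\omega_dN_d$. Let $W_1$ collect the monomials of $W$ that contain $d$ modes but are not two-sided in them. Dividing each by its energy change under $A$ gives an anti-Hermitian $S$ with $[A,S]=W_1$, and

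$$e^S(A+W)e^{-S}=A+W-W_1+\int_0^1e^{\gamma S}[S,\,W-(1-\gamma)W_1]\,e^{-\gamma S}d\gamma.\tag{12}$$

By Eq. (10), the integral has unweighted norm $O(1/\omega_d)$. Constants in such estimates may depend on all parameters fixed before $t_\perp$. The surviving part of $W_d$ is two-sided in $d$, so its weighted norm is $O(1/\omega_d)$ as well.

We repeat this step for the $b$ modes, with $A=H_b$ and $W=H_f+W_b$. The new generator contains no $d$ modes. It therefore commutes with $N_d$ and keeps the $d$ terms two-sided. The new remainder and the surviving part of $W_b$ have weighted norm $O(1/\Delta)$. Choosing $t_\perp$ large and dropping constants, we arrive at

$$H_0+\Phi(0),\qquad\|\Phi(0)-uV\|=O(\lambda^3).\tag{13}$$

Now split $\Phi(\gamma)=D+R$ into its mixed and pure parts, and let $R_+$ be the creation part of $R$. We transform the Hamiltonian by

$$\frac{dH}{d\gamma}=[S,H],\qquad S=X-X^\dagger,\qquad X=\int_0^\infty e^{-rH_0}R_+e^{rH_0}\,dr.\tag{14}$$

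Then $[S,H_0]=-R$, and Eq. (8) gives $\|S\|^*\le\|R\|/m$. Apart from constants, $d\Phi/d\gamma=-R+[S,\Phi]$. With $\kappa$ decreasing as above,

$$\frac{d\|\Phi\|}{d\gamma}\le-\|R\|,\qquad\text{so that}\qquad\int_0^\infty\|R\|\,d\gamma\le\|\Phi(0)\|=O(\lambda).$$

The total loss in $\kappa$ is thus $O(\lambda)$. The flow exists for all $\gamma$, its unitary converges, and $R\to0$.

The same bounds give $\int\|[S,\Phi]\|\,d\gamma=O(\lambda^2)$. Hence $D-D(0)$ and $R-e^{-\gamma}R(0)$ are $O(\lambda^2)$ uniformly in $\gamma$, and the norm of the latter also has integral $O(\lambda^2)$. We insert these estimates into $dD/d\gamma=[S,\Phi]_{\rm mix}$ and integrate. The transformed Hamiltonian is exactly $H_0+D$, up to a constant, with $D$ mixed and

$$D=uV_{\rm mix}+u^2D_2+O(\lambda^3),\qquad D_2=\big[S_1,\,V-\tfrac12V_{\rm pure}\big]_{\rm mix}.\tag{15}$$

Here $S_1$ is the generator (14) formed from $V_{\rm pure}$. Every step respects charge, spin, translation and inversion. By Eq. (11), $|0\rangle$ is the unique ground state, and it is a neutral singlet.

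The low-lying states are all physical. To see this, consider the conserved integer $\Gamma=\sum_j(1-p_j)$. It is two-sided in $b$, so its weighted norm is small, and it remains small under all our transformations. The unique ground state is an eigenstate of each $p_j$, with the same eigenvalue for all $j$ by symmetry. Its value of $\Gamma$ is thus $0$ or $2N$, and the small norm excludes $2N$.

The transformed $\Gamma$ therefore annihilates $|0\rangle$ and is mixed. Equation (11) then gives $\Gamma<1$, and hence $\Gamma=0$, on all states with energy up to $3m$.

We turn to the order of these states. Let $P$ project on states with one $f$ electron and one $f$ hole, and $Q$ on all other neutral excited states. On $Q$ we have $H_0\ge4m$, so $H_0+D\ge4m(1-C\lambda)$ there. Take $|E-2m|\le\lambda$. In each symmetry sector, the number of excited levels below $E$ equals the number of eigenvalues below $E$ of the Schur complement

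$$F(E)=P(H_0+D)P-PDQ\,[Q(H_0+D-E)Q]^{-1}QDP.$$

We expand the inverse using $H_0^{-1/2}DH_0^{-1/2}=O(\lambda)$, which follows from Eq. (11). This gives $F(E)=F+O(\lambda^3)$ in operator norm, where

$$F=P(H_0+uV_{\rm mix}+u^2D_2)P-u^2PV_{\rm mix}Q\,(H_0-2m)^{-1}QV_{\rm mix}P.\tag{16}$$

These are the terms of second-order exciton perturbation theory [15], now with a remainder bounded independently of $N$. It remains to locate the lowest eigenvalues of $F$.

Fix the total momentum $K$. Use the singlet and triplet combinations of $e^\dagger_{q+K,\sigma}v_{q\sigma}|0\rangle$ as a basis, with amplitudes $\psi(q)$. On these states $V$ can only annihilate the pair of one spin and create a pair of the other. The pair creation amplitudes on the two sites of a cell have modulus $1/(2N)$, so the first-order term is

$$V_c=\pm\frac u{4N}\big(|1\rangle\langle1|+|\chi\rangle\langle\chi|\big),\qquad\chi(q)=e^{i[\theta(q+K)-\theta(q)]}.\tag{17}$$

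Here $|1\rangle$ is the constant function 1, and the upper sign belongs to singlets. For $u<0$, singlets attract and triplets repel.

We need only the structure of the second-order terms. Each vertex is $1/N$ times a bounded Lipschitz function of the momenta, and each denominator is at least $2m$. By Wick's theorem there are two kinds of term.

(i) Terms with three internal lines leave one particle as a spectator. They give a diagonal, spin-independent function $u^2\Sigma(q,K)$, which is Lipschitz uniformly in $N$.

(ii) Terms with two internal lines contain one free momentum sum. They give a kernel $u^2\Xi(q,q')$ with $|\Xi|\le C/N$.

With $E_c=2m+u^2\Sigma(0,0)$ and $\mathcal T=\eta(q+K)+\eta(q)-2m$, we have

$$F-E_c=\mathcal T+V_c+u^2[\Sigma-\Sigma(0,0)]+u^2\Xi.\tag{18}$$

The last two terms are harmless near threshold. Let $\psi$ be normalized and put $Y=\langle\psi|\mathcal T|\psi\rangle$. The Cauchy–Schwarz inequality and the convexity of $1/x$ give, for every $K$ and $E>0$,

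$$\frac1N\Big(\sum_q|\psi(q)|\Big)^2\le(Y+E)\,I(E),\qquad I(E)=\frac1N\sum_q\frac1{2\eta(q)-2m+E}.\tag{19}$$

Now $2\eta(q)-2m=\beta q^2+O(q^4)$, with $\beta=(1-\delta^2)/(2\delta)$. For $E$ of order $\lambda^2$ and $N$ large, therefore,

$$I(E)=(4\beta E)^{-1/2}+O(1).\tag{20}$$

Taking $E=\lambda^2$ in Eq. (19) yields $u^2|\langle\Xi\rangle|\le C\lambda(Y+\lambda^2)$. With momenta reduced to $[-\pi,\pi]$ we also have $\mathcal T\ge c[q^2+(q+K)^2]$. Hence $u^2|\langle\Sigma-\Sigma(0,0)\rangle|\le C\lambda^2\sqrt Y\le C\lambda(Y+\lambda^2)$. Thus

$$(1-C\lambda)\mathcal T+V_c-C\lambda^3\;\le\;F-E_c\;\le\;(1+C\lambda)\mathcal T+V_c+C\lambda^3.\tag{21}$$

All the energies follow from Eq. (21). Inversion sends $e_q^\dagger v_q$ to $-e^\dagger_{-q}v_{-q}$. Singlets with $K=0$ are therefore $B_u$ for even $\psi$ and $A_g$ for odd $\psi$. For them $V_c=-(\lambda/2N)|1\rangle\langle1|$.

For $\alpha=1\pm C\lambda$, the operator $\alpha\mathcal T+V_c$ has exactly one negative eigenvalue, $-\alpha E$, where $\lambda I(E)=2\alpha$. Its eigenfunction is even. Equation (20) gives $E=\lambda^2/(16\beta)+O(\lambda^3)$, so the $1B_u$ is nondegenerate and

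$$E(1B_u)=E_c-E_b+O(\lambda^3).$$

By Eq. (19), $\alpha\mathcal T+V_c\ge-\alpha E$ at every $K$, so no singlet lies lower by more than $O(\lambda^3)$.

On odd functions at $K=0$ we have $V_c=0$, and on all triplets $V_c\ge0$. Both kinds of state therefore lie above $E_c-C\lambda^3$. The odd trial function supported on $q=\pm2\pi/N$ gives the matching upper bound for large $N$. Consequently $E(2A_g)$ and $E(T)$ both equal $E_c+O(\lambda^3)$. States of higher spin belong to $Q$ and lie above $3m$. This proves Eqs. (2a)–(2c) and the assertion following Eq. (2d).

Finally, we show that the $1B_u$ is bright. Let $\psi$ be the $P$ component of its transformed wavefunction. The $Q$ component has norm $O(\lambda)$. Put $\psi_0=N^{-1/2}\sum_q\psi(q)$. Since $\psi$ is an eigenvector of $F(E)$ at $E=E(1B_u)$, Eq. (21) gives

$$(1-C\lambda)Y-\tfrac\lambda2|\psi_0|^2\le-E_b+C\lambda^3 .$$

Hence $|\psi_0|^2\ge c\lambda$. Combining the same inequality with Eq. (19) at $E=4E_b$ gives $Y=O(\lambda^2)$.

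Split the current as in Eq. (7), $\mathcal J=\mathcal J_f+\mathcal J_b+\mathcal J_d$. Choose $X_d$, of norm $O(1/\omega_d)$, such that $[\omega_dN_d,X_d]$ is the part of $\mathcal J_d$ that is not two-sided in $d$. Subtracting $[H,X_d]$ from $\mathcal J$ changes the transition moment by $O(\sqrt N/\omega_d)$, by Eq. (11). What remains is $\mathcal J_f+\mathcal J_b$, together with two-sided $d$ terms and terms of unweighted norm $O(1/\omega_d)$.

Our transformations turn this operator into $\mathcal J_f+\mathcal J_b+O(\lambda)$ in the weighted norm. The vector $\mathcal J_b|0\rangle$ lies in $Q$, so it contributes only $O(\lambda\sqrt N)$. The vector $\mathcal J_f|0\rangle$ is a $K=0$ singlet with a smooth amplitude $\jmath(q)$, and

$$|\jmath(0)|=\sqrt2\,[(1+\delta)\ell_1+(1-\delta)\ell_2]>0 .$$

Replacing $\jmath(q)$ by $\jmath(0)$ costs $O(\sqrt{NY})$, by the Cauchy–Schwarz inequality. Therefore

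$$N^{-1/2}|\langle1B_u|\mathcal J|1A_g\rangle|=|\jmath(0)\,\psi_0|+O(\lambda)\ge c\sqrt\lambda,$$

which is Eq. (2d). This completes the proof.

The sign of $U_{\rm eff}$ is essential to the margin in Eq. (2b). If the same side group is tuned to $u=+\lambda\tau$, singlets and triplets exchange roles in Eq. (17). The triplet then lies about $E_b$ below the $1B_u$, and the $2A_g$–$1B_u$ splitting is only $O(\lambda^3\tau)$.

The heteroatoms are also needed. For the attractive Hubbard model, spin-reflection positivity gives the ground-state inequality $E(n,n')\ge\frac12[E(n,n)+E(n',n')]$, where $n,n'$ count up and down electrons [16]. Apply it to a bipartite unit with an odd number $L$ of identical atoms, taking $n,n'=(L\pm1)/2$. A particle–hole transformation of one spin turns it into $U_{\rm eff}\ge0$ for the repulsive unit. An alternant hydrocarbon group such as phenyl can thus reduce $U_{\rm eff}$, but cannot reverse it.

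In summary, the Hubbard model places no positive lower bound on the optical gap of an emissive site-substituted polyacetylene, and no upper bound on the repulsion of its backbone. This holds in the long chain limit, with the bond alternation of the parent polymer, and with the triplet above the emitting state. The result is an existence theorem. As in Refs. [5,6], the lattice is rigid and intersite Coulomb interactions are omitted. Our proof also requires a side bond much stronger than real $\pi$ bonds, and the margin it guarantees is a small fraction of the gap. It makes no prediction for a particular compound. It does identify a property of a single substituted unit to look for: a radical whose donor and acceptor compete for the same spin strongly enough that $E_++E_-<2E_\sigma$.

---

[1] B. S. Hudson, B. E. Kohler, and K. Schulten, in *Excited States*, edited by E. C. Lim (Academic, New York, 1982), p. 1.

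[2] Z. G. Soos, S. Ramasesha, and D. S. Galvão, Phys. Rev. Lett. **71**, 1609 (1993).

[3] A. Shukla and S. Mazumdar, Phys. Rev. Lett. **83**, 3944 (1999).

[4] H. Ghosh, A. Shukla, and S. Mazumdar, Phys. Rev. B **62**, 12763 (2000).

[5] S. Dallakyan, M. Chandross, and S. Mazumdar, Phys. Rev. B **68**, 075204 (2003).

[6] Y. Yan and S. Mazumdar, Phys. Rev. B **72**, 212201 (2005); arXiv:cond-mat/0508433.

[7] W. A. Little, Phys. Rev. **134**, A1416 (1964).

[8] S. Chakravarty, M. P. Gelfand, and S. Kivelson, Science **254**, 970 (1991); S. R. White, S. Chakravarty, M. P. Gelfand, and S. A. Kivelson, Phys. Rev. B **45**, 5062 (1992).

[9] N. Aizawa *et al.*, Nature **609**, 502 (2022).

[10] The device of auxiliary fermions with a constraint is due to A. A. Abrikosov, Physics **2**, 5 (1965).

[11] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

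[12] T. Fischer, S. Duffe, and G. S. Uhrig, New J. Phys. **12**, 033048 (2010); arXiv:0911.5007.

[13] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[14] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[15] A. Grage, F. Gebhard, and J. Rissler, arXiv:cond-mat/0505410.

[16] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); G.-S. Tian, Phys. Rev. B **58**, 7612 (1998); arXiv:cond-mat/9807272.
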